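\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kp}{\bm k_\perp}
\begin{document}

\title{Optimal flavor bounds on the spatial structure of light to heavy pseudoscalar mesons in the light-cone quark model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the two valence quarks of a pseudoscalar meson in the light-cone quark model, for arbitrary masses $m_1\le m_2$ and at every spacelike momentum transfer. Consider any nodeless, Jacobian-normalized wave function whose unpolarized transverse momentum dependent distribution (TMD) falls with transverse momentum. We prove that the Mellin moments of its zero-skewness generalized parton distributions (GPDs) are nonnegative, decrease with $Q^2$, and obey
$(m_1/m_2)^nA_n^{(2)}(m_2^2Q^2/m_1^2)\le A_n^{(1)}(Q^2)\le A_n^{(2)}(Q^2)$.
Both bounds are optimal. They apply to the electromagnetic form factors (EMFFs) and gravitational form factors (GFFs), and they fix the signs of the $K^0$, $D^0$, $B^0$ and $B_s$ form factors at all $Q^2$. The proof needs only a weaker hypothesis, which we verify for the Gaussian wave functions of nine mesons from $\pi$ to $\eta_b$. For the Brodsky-Huang-Lepage wave function, which has no Jacobian, we establish the bounds for $D_s$, $B_c$, $\eta_c$ and $\eta_b$. We also prove that its form factors become negative if $m_1m_2<2\beta^2$, where $\beta$ is the harmonic scale. This happens for the published $\pi$, $K$ and $D$ parameters.

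\vspace{0.1cm}
\noindent{\it Keywords}: pseudoscalar mesons, light-cone quark model, TMDs, GPDs, electromagnetic and gravitational form factors.
\end{abstract}
\maketitle

\section{Introduction}

The quark structure of a hadron has a momentum side and a spatial side. Transverse momentum dependent distributions (TMDs) describe how a quark of longitudinal momentum fraction $x$ moves in the transverse plane. Generalized parton distributions (GPDs) describe where it sits, and their lowest moments in $x$ are the electromagnetic form factor (EMFF) and the gravitational form factor (GFF) \cite{Diehl}. In light-cone quantization all of these are overlaps of one set of wave functions \cite{BPP}.

Pseudoscalar mesons show how this structure depends on flavor, since their constituent mass ratios range from one to more than twenty. Their form factors have been computed in light-cone quark models (LCQMs) \cite{Schlumpf,Cardarelli,Hwang,Arifi24} and in continuum approaches \cite{Gao,Miramontes,Almeida}. Puhan, Kaur and Dahiya \cite{PKD} calculated the TMDs, GPDs, EMFFs and GFFs of nine mesons with the Brodsky-Huang-Lepage (BHL) wave function \cite{BHL}. They summarized their curves by the rule that a lighter active quark has a steeper form factor. More recent LCQM studies treat nonzero skewness \cite{Jebarson} and the GFFs of quarkonia \cite{CJS}. In all these works the dependence on flavor is obtained for chosen wave functions or interactions.

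Less is known in general. In the nonrelativistic limit the two quark form factors of a meson are one function evaluated at two rescaled arguments. The negative squared charge radius of the $K^0$ was discussed as a test of the quark model by Greenberg, Nussinov and Sucher \cite{GNS}. For a nodeless Jacobian-normalized wave function, positivity of a single quark form factor can be read from the double spectral representation \cite{Melikhov}, and we do not claim it as new. The Melosh rotation is known to suppress the pion form factor \cite{Ma}. Huang, Wu and Wu \cite{HWW} found numerically that, with a BHL wave function, its higher-helicity part turns negative near $4$ GeV$^2$ and the total approaches zero near $16$ GeV$^2$. The large-$Q^2$ behavior of light-meson form factors has been studied in Refs.~\cite{CJ06,KRT}, and Ref.~\cite{CJ06} noted its dependence on the Jacobian. We know of no earlier proof that orders the two flavors at all $Q^2$ in the relativistic model.

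In this work we give such a proof. A comparison between different mesons depends on their scale parameters, so we compare the two constituents of one meson. The main result is the two-sided bound (\ref{main}), which holds for every Mellin moment and cannot be improved. The difficulty is that the Melosh rotation makes the GPD itself negative at large $Q^2$, so no pointwise comparison is available. We overcome this with an identity that turns the negative part into a total derivative. The same identity gives the exact condition under which the model of Ref.~\cite{PKD} has negative form factors at large $Q^2$.

Section \ref{method} defines the model and its parameters. Section \ref{tmd} states the condition on the transverse profile and checks it for each meson. Section \ref{gpd} derives the inequalities for the GPDs. Section \ref{ff} applies them to the form factors, shows that they are optimal, and treats the radii and large $Q^2$. Section \ref{sum} is a summary.

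\section{Methodology}\label{method}

\subsection{Light-cone quark model}

We keep the valence Fock state, with pointlike constituents of masses $0<m_1\le m_2$. The active constituent is labeled $i$ and the spectator $j$. The active one carries $(x,\kp)$, and we write $\bar x=1-x$. The invariant mass and the momentum space wave function are
\begin{equation}
\mathcal M^2=\frac{\kp^2+m_i^2}{x}+\frac{\kp^2+m_j^2}{\bar x},\qquad
\psi(x,\kp)=(x\bar x)^{(\nu-1)/2}\,\phi(\mathcal M^2),
\end{equation}
where $\phi$ is real and $\nu\ge0$. The value $\nu=0$ corresponds to a rest-frame $S$ wave multiplied by the Jacobian factor $\sqrt{\partial k_z/\partial x}$ \cite{Jaus,Arifi24}. The value $\nu=1$ is the BHL form used in Ref.~\cite{PKD}.

After the sum over Melosh-rotated helicities, the GPD at zero skewness and $t=-Q^2$ is \cite{PKD,Arifi24}
\begin{equation}
H_i(x,Q^2)=\int\frac{\dd^2\kp}{16\pi^3}\,\psi(x,\kp)\psi(x,\kp')\,
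\frac{\mathcal A^2+\kp\cdot\kp'}{\sqrt{\mathcal A^2+\kp^2}\sqrt{\mathcal A^2+\kp'^2}}.
\label{overlap}
\end{equation}
Here $\mathcal A=\bar xm_i+xm_j$, $\kp'=\kp+\bar x\bm\Delta_\perp$ and $|\bm\Delta_\perp|=Q$. The state is normalized by $\int_0^1\dd x\,H_i(x,0)=1$.

We introduce the constants and variables
\begin{gather}
\rho=\frac{m_2}{m_1}=e^{y_0},\qquad \gamma_0=\cosh y_0,\qquad q=\frac{Q}{\sqrt{m_1m_2}},\nonumber\\
\vartheta=\ln\frac{x}{\bar x},\qquad y=\vartheta+\ln\frac{m_j}{m_i},\qquad
\bm z=\frac{\kp}{\sqrt{m_1m_2x\bar x}},\qquad c=\cosh y+\frac{\bm z^2}{2}.
\label{vars}
\end{gather}
Direct substitution gives
\begin{gather}
\mathcal M^2=2m_1m_2(c+\gamma_0),\qquad \mathcal A^2=2m_1m_2x\bar x\,(1+\cosh y),\nonumber\\
\mathcal A^2+\kp^2=2m_1m_2x\bar x\,(1+c).
\label{kin}
\end{gather}
The state is then specified by one function of $c\ge1$,
\begin{equation}
u(c)=\Big(\frac{m_1m_2}{16\pi^3}\Big)^{1/2}\frac{\phi(\mathcal M^2)}{\sqrt{1+c}}.
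\end{equation}
A dot denotes $\dd/\dd c$. Throughout, we assume that $u$ is twice continuously differentiable and that $u$, $c\dot u$ and $c^2\ddot u$ are $O(c^{-1-\eta})$ for some $\eta>0$. This justifies the differentiations under the integral sign and the integrations by parts below.

\subsection{Input parameters and wave functions}

The general results do not depend on the form of $u$. For applications we use two Gaussians. Let
\begin{equation}
\kappa=\frac{m_1m_2}{4\beta^2},\qquad S=c+\gamma_0,\qquad R=c^2+2\gamma_0c+1=(c+\rho)(c+\rho^{-1}).
\end{equation}
The squared rest-frame momentum is $\vec k^{\,2}=m_1m_2(c^2-1)/(2S)$, and $x\bar x\,\partial k_z/\partial x=\mathcal MR/(4S^2)$. The function $\exp(-\vec k^{\,2}/2\beta^2)$, with and without the Jacobian, therefore gives
\begin{align}
u_{\rm J}&\propto\Big[\frac{R}{S^{3/2}(1+c)}\Big]^{1/2}e^{-\kappa(c^2-1)/S},&&\nu=0,\label{uJ}\\
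u_{\rm BHL}&\propto(1+c)^{-1/2}\,e^{-\kappa(c^2-1)/S},&&\nu=1.\label{uB}
\end{align}
Equation (\ref{uB}) is the wave function of Ref.~\cite{PKD}, whose parameters are listed in Table \ref{input}.

\begin{table}[h]
\begin{tabular}{|c|ccccccccc|}
\hline
&$\pi$&$K$&$D$&$D_s$&$B$&$B_s$&$B_c$&$\eta_c$&$\eta_b$\\
\hline
$m_1$&0.22&0.22&0.22&0.45&0.22&0.45&1.68&1.68&5.10\\
$m_2$&0.22&0.45&1.68&1.68&5.10&5.10&5.10&1.68&5.10\\
$\beta$&0.410&0.405&0.500&0.537&0.585&0.636&0.906&0.699&1.376\\
\hline
$\kappa$&0.072&0.151&0.370&0.655&0.820&1.418&2.610&1.444&3.434\\
$\gamma_0$&1&1.267&3.884&2.001&11.612&5.711&1.683&1&1\\
\hline
\end{tabular}
\caption{Masses and harmonic scales in GeV from Ref.~\cite{PKD}, and the resulting $\kappa$ and $\gamma_0$.}
\label{input}
\end{table}

\section{Transverse momentum dependent distributions}\label{tmd}

The unpolarized TMD is
\begin{equation}
f_1(x,\kp^2)=\frac{\psi^2}{16\pi^3}=\frac{(x\bar x)^{\nu-1}}{m_1m_2}\,(1+c)\,u(c)^2 .
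\end{equation}
If the wave function is positive and the TMD falls with $|\kp|$ at every $x$, then $\dot u\le0$.

The property we need is weaker. Take $\gamma\ge1$ and a transverse vector $\bm\delta$ of length $\delta$. From now on we write
\begin{equation}
\bm z'=\bm z+\bm\delta,\qquad c=\gamma+\bm z^2/2,\qquad c'=\gamma+\bm z'^2/2,
\end{equation}
and we define
\begin{equation}
C(\gamma,\delta)=\int\dd^2\bm z\;\dot u(c)\,\dot u(c').
\end{equation}
We call the wave function \emph{admissible} if, for all $\gamma$ and $\delta$,
\begin{equation}
C(\gamma,\delta)\ge0\qquad\text{and}\qquad C(\gamma,\delta)\ge\nu\int_\gamma^\infty\dd\gamma'\,C(\gamma',\delta).
\label{adm}
\end{equation}
We call it \emph{strictly admissible} if in addition $C>0$.

For $\nu=0$ it suffices that $\dot u\le0$, so every nodeless wave function with a falling TMD is admissible. For $\nu>0$ it suffices that
\begin{equation}
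-e^{\nu c/2}\,\dot u(c)\quad\text{is nonnegative and nonincreasing},
\label{steep}
\end{equation}
because then $0\le C(\gamma+s,\delta)\le e^{-\nu s}C(\gamma,\delta)$ for $s\ge0$. In both cases $\dot u<0$ gives strict admissibility.

\subsection{Gaussian with the Jacobian}

Let $\lambda=-\dot u/u$. For Eq.~(\ref{uJ}) one has $2\lambda=2\kappa R/S^2-P$, where
\begin{align}
P&=\frac1{c+\rho}+\frac1{c+\rho^{-1}}-\frac{3}{2S}-\frac1{c+1}\nonumber\\
&=\frac1S\bigg\{\frac{(\gamma_0-1)\,[2(\gamma_0+1)-(c-1)^2]}{R\,(c+1)}-\frac12\bigg\}.
\label{P}
\end{align}
Since $R\ge2(\gamma_0+1)$, we have $SP\le(\gamma_0-2)/2$. Also $R/S^2=1-(\gamma_0^2-1)/S^2\ge2/(1+\gamma_0)$. Hence $\lambda>0$ whenever $8\kappa>\gamma_0-2$. This covers every meson of Table \ref{input} except the $B$.

For the $B$ meson, $u$ rises slightly near $c=1$, and we check $C>0$ directly. The first line of Eq.~(\ref{P}) gives $\dot P\le3/(2S^2)$. Thus
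\[
2\dot\lambda\ge\frac{4\kappa(\gamma_0^2-1)}{S^3}-\frac{3}{2S^2}>0\qquad(1\le c\le4.7).
\]
The second line gives $P<0$, and hence $\lambda>0$, for $c\ge4.7$. Table \ref{B} lists values of the closed forms.

\begin{table}[h]
\begin{tabular}{|c|ccccccc|}
\hline
$c$&1&1.2&1.9&2.4&3&3.8&4.7\\
\hline
$\lambda$&$-0.061$&0.014&0.169&0.237&0.299&0.362&0.418\\
$u$&1&1.004&0.936&0.844&0.718&0.551&0.388\\
\hline
\end{tabular}
\caption{The function $u_{\rm J}$ of the $B$ meson, scaled to $u(1)=1$, and its logarithmic slope.}
\label{B}
\end{table}

Put $\mu=-\dot u=\lambda u$. On $[1,1.2]$ we have $u\le e^{0.2\times0.061}$. On each later interval of the table, $\lambda$ increases and $u$ decreases, so products of endpoint values bound $\mu$. This gives
\[
\mu\ge-\epsilon\ \text{ on }[1,1.2],\quad \mu>0\ \text{ on }[1.2,\infty),\quad
\mu\ge b\ \text{ on }[1.9,4.7],\quad \mu\le\mu_*\ \text{ on }[1,4.7],
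\]
with $\epsilon=0.062$, $b=0.139$ and $\mu_*=0.27$. Note that $b>\epsilon$ and $b^2>\epsilon\mu_*$.

For $\gamma\ge1.2$, $C>0$ is immediate. For $\gamma<1.2$, $\mu(c)$ can be negative only in the disk $\mathcal D$ given by $|\bm z|<r=\sqrt{0.4}$. Writing $\mu_+=\max(\mu,0)$, we have
\begin{equation}
C\ge\int\dd^2\bm z\,\mu_+(c)\mu_+(c')-2\epsilon\int_{\mathcal D}\dd^2\bm z\,\mu_+(c').
\label{Cbound}
\end{equation}
On any disk of radius $r$ centered at $|\bm z|=2$, $c$ lies in $[1.9,4.7]$. There are two cases.

If $\delta\ge2$, rotate $\mathcal D$ about the point $\bm z'=0$, once in each sense, until its center reaches $|\bm z|=2$. The two images are disjoint, and the rotations preserve $c'$. The first term of Eq.~(\ref{Cbound}) is therefore at least $2b\int_{\mathcal D}\mu_+(c')$, which exceeds the second.

If $\delta<2$, take two disjoint disks of radius $r$ centered at points with $|\bm z|=|\bm z'|=2$. The first term is at least $2\pi r^2b^2$, and the second is at most $2\pi r^2\epsilon\mu_*$.

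Thus $u_{\rm J}$ is strictly admissible for all nine mesons.

\subsection{BHL wave function}

For Eq.~(\ref{uB}),
\[
\lambda=\kappa-\frac{\kappa(\gamma_0^2-1)}{S^2}+\frac{1}{2(c+1)}>0,
\]
and Eq.~(\ref{steep}) reads $\lambda-\dot\lambda/\lambda\ge1/2$.

For equal masses, $\lambda>\kappa$ and $\dot\lambda<0$, so $\kappa\ge1/2$ suffices. This covers $\eta_c$ and $\eta_b$. For $B_c$ we have $\lambda\ge2\kappa/(1+\gamma_0)>1.9$ and $\dot\lambda\le2\kappa(\gamma_0^2-1)/(1+\gamma_0)^3<0.5$. For $D_s$, the bounds $2\kappa(\gamma_0^2-1)<4$ and $S>c+2$ imply $2\kappa(\gamma_0^2-1)/S^2<1/(c+1)$. Hence $\lambda>\kappa>0.65$ and
\[
\dot\lambda<\frac1{(c+1)(c+2)}-\frac1{2(c+1)^2}\le\frac1{24}.
\]
These four mesons are strictly admissible. We return to the other five in Sec.~\ref{large}.

\section{Generalized parton distributions}\label{gpd}

With Eqs.~(\ref{vars}) and (\ref{kin}), the overlap (\ref{overlap}) becomes
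\begin{gather}
H_{1,2}(x,Q^2)\,\dd x=\omega(\vartheta)\;g\big(\cosh(\vartheta\pm y_0),\,qe^{-\vartheta/2}\big)\,\dd\vartheta,\qquad \omega=(x\bar x)^{1+\nu},\label{H}\\
g(\gamma,\delta)=\int\dd^2\bm z\;u(c)u(c')\Big(1+\gamma+\frac{\bm z\cdot\bm z'}2\Big).\label{g}
\end{gather}
The upper sign belongs to the lighter quark. The weight $\omega$ is even in $\vartheta$. The function $g$ and its derivative $\partial_\delta g$ are bounded, and $g\to0$ as $\delta\to\infty$.

For example, $u=e^{-\kappa c}$ gives
\begin{equation}
g=\frac\pi\kappa\,e^{-2\kappa\gamma-\kappa\delta^2/4}\Big(1+\gamma+\frac1{2\kappa}-\frac{\delta^2}8\Big).
\label{exp}
\end{equation}
At any fixed $x$ this GPD becomes negative at large $Q^2$ and then rises to zero. Positivity and ordering can therefore hold only after an integration over $x$.

\subsection{Removing the Melosh term}

Define
\begin{equation}
G(\gamma,\delta)=\int\dd^2\bm z\,u(c)u(c'),\qquad G_1(\gamma,\delta)=\int_\gamma^\infty\dd\gamma'\,G(\gamma',\delta).
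\end{equation}
We need two identities. For the first, take the gradient in $\bm\delta$ of $\partial_\gamma G=\int[\dot u(c)u(c')+u(c)\dot u(c')]$. Hold $\bm z$ fixed in the first term and $\bm z'$ fixed in the second. The result is $\int\dot u(c)\dot u(c')(\bm z'-\bm z)$, so
\begin{equation}
\partial_\gamma\partial_\delta G=\delta\,C.
\label{id1}
\end{equation}

For the second, write $G_1=\int\dd^2\bm z\,V$ with $V=\int_0^\infty\dd s\,u(c+s)u(c'+s)$. Then $(\partial_c+\partial_{c'})V=-u(c)u(c')$. Integrating $\nabla\cdot(\bm zV)$ over the plane, and differentiating $G_1$ at fixed $\bm z'$, gives respectively
\[
2G_1=-\int\dd^2\bm z\,\big(\bm z^2\partial_cV+\bm z\cdot\bm z'\,\partial_{c'}V\big),\qquad
\delta\partial_\delta G_1=-\int\dd^2\bm z\;\bm z\cdot(\bm z'-\bm z)\,\partial_cV.
\]
The sum of the right-hand sides is $\int u(c)u(c')\,\bm z\cdot\bm z'$. Therefore
\begin{equation}
g=(1+\gamma)G+G_1+\tfrac12\,\delta\partial_\delta G_1 .
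\label{id2}
\end{equation}

Now follow the curve $\gamma=\cosh y$, $y=\vartheta+\zeta$, $\delta=qe^{-\vartheta/2}$, with $\zeta$ any real constant. Along it, $\dd G_1/\dd\vartheta=-G\sinh y-\frac12\delta\partial_\delta G_1$. Equation (\ref{id2}) becomes
\begin{equation}
g=(1+e^{-y})\,G+G_1-\frac{\dd G_1}{\dd\vartheta}.
\label{key}
\end{equation}

Put $\Theta=-\delta\partial_\delta G$ and $\Theta_1=-\delta\partial_\delta G_1$. By Eq.~(\ref{id1}),
\begin{equation}
\Theta=\delta^2\int_\gamma^\infty\dd\gamma'\,C,\qquad \Theta_1=\int_\gamma^\infty\dd\gamma'\,\Theta .
\end{equation}
For an admissible wave function, $\Theta$, $\Theta_1$ and $\Theta-\nu\Theta_1$ are nonincreasing in $\gamma$. They vanish at infinity, so they are also nonnegative.

Apply $-q\partial_q$ to Eq.~(\ref{key}), multiply by $e^{-(1+\nu)\vartheta}$, and integrate from any $\vartheta_1$. This gives
\begin{equation}
-q\partial_q\int_{\vartheta_1}^\infty\dd\vartheta\,e^{-(1+\nu)\vartheta}g
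=\Big[e^{-(1+\nu)\vartheta}\Theta_1\Big]_{\vartheta=\vartheta_1}
+\int_{\vartheta_1}^\infty\dd\vartheta\,e^{-(1+\nu)\vartheta}\big[e^{-y}\Theta+(\Theta-\nu\Theta_1)\big].
\label{tail}
\end{equation}
Every term on the right is nonnegative. Moreover, if $\vartheta_1\ge0$, every term is at least as large for $\zeta=-y_0$ as for $\zeta=y_0$. Indeed, for $\vartheta\ge0$ the choice $\zeta=-y_0$ gives the smaller $\cosh y$ and the larger $e^{-y}$, at the same $\delta$.

\subsection{Ordering of the two flavors}

Call a weight $w(\vartheta)$ \emph{regular} if $e^{(1+\nu)\vartheta}w$ is nonnegative, bounded and nondecreasing. On the whole line we also require that $w=O(e^{\vartheta})$ as $\vartheta\to-\infty$. A regular weight is a positive superposition of the weights $e^{-(1+\nu)\vartheta}\,\bm 1[\vartheta>\vartheta_1]$ that appear in Eq.~(\ref{tail}). Since $e^{(1+\nu)\vartheta}\omega=x^{2+2\nu}$, the weight $f(x)\omega$ is regular whenever $f$ is bounded, nonnegative and nondecreasing.

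Let $\Gamma(\vartheta,\delta)$ be either of the functions
\begin{equation}
\Gamma_\zeta=g(\cosh(\vartheta+\zeta),\delta),\qquad \Gamma_{21}=\Gamma_{-y_0}-\Gamma_{y_0},
\end{equation}
and let $\sigma=-\delta\partial_\delta\Gamma$. Equation (\ref{tail}) shows that
\begin{equation}
\int\dd\vartheta\;w(\vartheta)\,\sigma(\vartheta,qe^{-\vartheta/2})\ge0
\label{pos}
\end{equation}
for every regular $w$. For $\Gamma_{21}$, the weight must be supported in $\vartheta\ge0$.

Next let $w_-\ge0$, and suppose that $w_+$ and $w_+-w_-$ are regular on $\vartheta>0$. We claim that
\begin{equation}
W\equiv\int_0^\infty\dd\vartheta\,\big[w_+\,\Gamma(\vartheta,qe^{-\vartheta/2})-w_-\,\Gamma(\vartheta,qe^{\vartheta/2})\big]\ge0 .
\label{wedge}
\end{equation}
To see this, write each $\Gamma$ as an integral of $\sigma(\vartheta,q'e^{-\vartheta/2})\,\dd q'/q'$. The range is $q'>q$ in the first term and $q'>qe^\vartheta$ in the second. Exchanging the integrations gives
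\begin{equation}
W=\int_q^\infty\frac{\dd q'}{q'}\int_0^\infty\dd\vartheta\,
\Big(w_+-w_-\,\bm 1[\vartheta<\ln(q'/q)]\Big)\,\sigma(\vartheta,q'e^{-\vartheta/2}).
\end{equation}
The exchange is justified by cutting off $q'$ and removing the cutoff by dominated convergence. The weight in parentheses equals $w_+-w_-$ up to $\ln(q'/q)$ and then jumps upward to $w_+$. It is therefore regular, and Eq.~(\ref{pos}) proves Eq.~(\ref{wedge}).

For a strictly admissible wave function, $\Theta>0$ and the term $e^{-y}\Theta$ in Eq.~(\ref{tail}) makes Eqs.~(\ref{pos}) and (\ref{wedge}) strict for nonzero $w$ and $w_+$. For $\Gamma_{21}$ this also requires $m_1<m_2$.

Now take any bounded, nonnegative, nondecreasing $f(x)$. Equation (\ref{pos}) with $w=f\omega$ and $\zeta=\pm y_0$ shows that $\int fH_i\,\dd x$ is nonincreasing in $Q^2$. It tends to zero, so it is nonnegative. In $\int f(H_2-H_1)\,\dd x$, fold $\vartheta<0$ onto $\vartheta>0$. The result is Eq.~(\ref{wedge}) with
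\[
\Gamma=\Gamma_{21},\qquad w_+=f(x)\,\omega,\qquad w_-=f(1-x)\,\omega .
\]
The difference $w_+-w_-$ is regular because $f(x)-f(1-x)$ is nonnegative and nondecreasing for $x>1/2$. We conclude that, for every admissible wave function and all $Q^2\ge0$,
\begin{equation}
0\le\int_0^1\dd x\,f(x)H_1(x,Q^2)\le\int_0^1\dd x\,f(x)H_2(x,Q^2),
\label{dom}
\end{equation}
and both integrals are nonincreasing in $Q^2$. In particular, the heavier quark has the larger integral over every range $x_0<x<1$.

\section{Form factors}\label{ff}

The Mellin moments of the GPDs are
\begin{equation}
A_n^{(i)}(Q^2)=\int_0^1\dd x\,x^nH_i(x,Q^2),\qquad n=0,1,2,\dots
\end{equation}
The quark EMFFs are $F_i=A_0^{(i)}$, and the meson EMFF is $F_M=e_1F_1+e_2F_2$. The total GFF is $A=A_1^{(1)}+A_1^{(2)}$.

Equation (\ref{dom}) bounds the light quark from above. To bound it from below, we compare the quarks at equal $v=Q/m_i$. With $\tau=e^{-y}$ we have $x=m_i/(m_i+m_j\tau)$ and $\delta=ve^{-y/2}$. Setting $\ell=n+2+2\nu$, Eq.~(\ref{H}) gives
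\begin{equation}
\frac{A_n^{(i)}(m_i^2v^2)}{m_i^n}=(m_1m_2)^{1+\nu}\int_{-\infty}^\infty\dd y\,
\frac{\tau^{1+\nu}}{(m_i+m_j\tau)^{\ell}}\;g(\cosh y,ve^{-y/2}).
\label{vel}
\end{equation}
The difference between $i=1$ and $i=2$ has the weight $\tau^{1+\nu}E(\tau)$, where
\begin{equation}
E(\tau)=(m_1+m_2\tau)^{-\ell}-(m_2+m_1\tau)^{-\ell},\qquad E(1/\tau)=-\tau^\ell E(\tau).
\end{equation}
For $0<\tau<1$ we have $m_1+m_2\tau\le m_2+m_1\tau$, so $E\ge0$ and $\dd E/\dd\tau\le0$.

Folding $y<0$ onto $y>0$ now gives Eq.~(\ref{wedge}), with $(y,v)$ in place of $(\vartheta,q)$ and
\[
\Gamma=\Gamma_0,\qquad w_+=\tau^{1+\nu}E,\qquad w_-=\tau^nw_+ .
\]
Both $E$ and $(1-\tau^n)E$ are nonnegative and nondecreasing in $y>0$. The required weights are thus regular, and the difference is nonnegative.

Together with Eq.~(\ref{dom}), this proves the main result. \emph{For every admissible wave function, all masses $m_1\le m_2$, all $n$ and all $Q^2\ge0$, the moments are nonincreasing in $Q^2$ and}
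\begin{equation}
\boxed{\;0\le\Big(\frac{m_1}{m_2}\Big)^{n}A_n^{(2)}\Big(\frac{m_2^2}{m_1^2}\,Q^2\Big)\le A_n^{(1)}(Q^2)\le A_n^{(2)}(Q^2).\;}
\label{main}
\end{equation}
For a strictly admissible wave function the moments are positive and strictly decreasing. If also $m_1<m_2$, all the inequalities are strict at $Q^2>0$.

For the EMFFs, Eq.~(\ref{main}) says that either flavor confines the other to a band:
\begin{equation}
F_1(Q^2)\le F_2(Q^2)\le F_1(Q^2/\rho^2).
\end{equation}
With $m_u=m_d$, the neutral mesons have
\[
F_{K^0}=\frac{F_s-F_d}{3},\quad F_{D^0}=\frac{2(F_c-F_u)}{3},\quad
F_{B^0}=\frac{F_b-F_d}{3},\quad F_{B_s}=\frac{F_b-F_s}{3},
\]
where each quark form factor refers to the meson in question. For strictly admissible wave functions, all four are positive at every $Q^2>0$. The charged mesons have no spacelike zero either, since their two terms have the same sign.

The GFF can also be compared with the EMFFs. The combination $A-(F_1+F_2)/2$ equals $\int(x-\frac12)(H_1+H_2)\,\dd x$. After folding, it is the sum of two expressions (\ref{wedge}) with $\Gamma=\Gamma_{\pm y_0}$ and $w_+=w_-=(x-\frac12)\omega$. Hence
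\begin{equation}
A(Q^2)\ge\tfrac12\big[F_1(Q^2)+F_2(Q^2)\big]\ge F_1(Q^2).
\label{AF}
\end{equation}
For an admissible pion wave function, the GFF is therefore never below the EMFF.

\subsection{Optimality}

Take $u\propto e^{-\kappa c}$, treat $\kappa$ as free, and hold $\hat Q^2=\kappa Q^2$ fixed. This function satisfies Eq.~(\ref{steep}) for $\kappa\ge\nu/2$, and its overlap is Eq.~(\ref{exp}).

As $\kappa\to\infty$, the integral in Eq.~(\ref{vel}) concentrates at $y=0$. After normalization,
\begin{equation}
A_n^{(i)}\to\Big(\frac{m_i}{m_1+m_2}\Big)^n\exp\Big(-\frac{\hat Q^2}{4m_i^2}\Big).
\end{equation}
The lower bound on $A_n^{(1)}$ in Eq.~(\ref{main}) becomes an equality, for every $n$ and $\hat Q^2$.

For $\nu=0$ we may also let $\kappa\to0$. Then $2\kappa^2g/\pi$ stays bounded and loses its dependence on $\gamma$. Dominated convergence gives, for both flavors,
\begin{equation}
A_n^{(i)}\to\int_0^1\dd x\,x^n(1-X)e^{-X},\qquad X=\frac{\hat Q^2\,\bar x}{4m_1m_2\,x}.
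\end{equation}
Now the upper bound becomes an equality.

Both limits are nonconstant, nonincreasing and analytic for $\hat Q^2>0$, so they are strictly decreasing. For the Jacobian-normalized model, neither the prefactors nor the scale factors in Eq.~(\ref{main}) can therefore be improved, at any mass ratio. The two bounds are the nonrelativistic and ultrarelativistic limits of the model.

\subsection{Charge radii}

For the slopes at $Q^2=0$, admissibility is not needed and $u$ may have nodes. Equations (\ref{id1}) and (\ref{id2}), with $C(\gamma,0)=2\pi\int_\gamma^\infty\dot u^2\,\dd c$, give $g(\gamma,\delta)=g(\gamma,0)-\delta^2I(\gamma)/2+o(\delta^2)$, where
\begin{equation}
I(\gamma)=2\pi\int_\gamma^\infty\dd c\,(c-\gamma)(1+c)\,\dot u(c)^2 .
\end{equation}
This function is nonnegative and nonincreasing. The radii $r_i^2=-6F_i'(0)$ are
\[
r_{1,2}^2=\frac{3}{m_1m_2}\int\dd\vartheta\,\omega(\vartheta)\,e^{-\vartheta}I(\cosh(\vartheta\pm y_0)).
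\]
Folding about $\vartheta=0$, and then about $y=0$, we find
\begin{align}
r_1^2-r_2^2&=\frac6{m_1m_2}\int_0^\infty\dd\vartheta\,\omega(\vartheta)\sinh\vartheta\,
\big[I(\cosh(\vartheta-y_0))-I(\cosh(\vartheta+y_0))\big],\nonumber\\
m_2^2r_2^2-m_1^2r_1^2&=6\int_0^\infty\dd y\,\sinh y\,\big[\omega(y-y_0)-\omega(y+y_0)\big]\,I(\cosh y).
\end{align}
Both integrands are nonnegative. For every $u$ and every $\nu\ge0$, it follows that
\begin{equation}
1\le r_1/r_2\le m_2/m_1 .
\label{radii}
\end{equation}

For the kaon, $r_1^2=r_{K^+}^2-r_{K^0}^2$ and $r_2^2=r_{K^+}^2+2r_{K^0}^2$. The measured values are $r_{K^+}=0.560\pm0.031$ fm and $r_{K^0}^2=-0.077\pm0.010$ fm$^2$ \cite{PDG}. Any model of this type that reproduces them must have a constituent mass ratio
\begin{equation}
m_s/m_u\ge1.56\pm0.15 .
\end{equation}

\subsection{Large momentum transfer}\label{large}

We now show that the extra condition for $\nu>0$ cannot be dropped. Suppose that $u=Nc^{-p}e^{-\kappa c}[1+o(1)]$ as $c\to\infty$, with $p\ge0$. Then $p=1/4$ for $u_{\rm J}$ and $p=1/2$ for $u_{\rm BHL}$. Insert Eq.~(\ref{key}) into the moment and integrate by parts. This gives
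\begin{equation}
A_n^{(i)}=\int\dd y\;x^n\omega\,\big[(1+e^{-y})\,G+(\ell\bar x-\nu)\,G_1\big].
\label{parts}
\end{equation}

Put $c_0=(1+Q^2/4m_i^2)^{1/2}$, $e^y=c_0e^{\chi}$ and $\bm K=(\bm z+\bm z')/2$. Then
\begin{equation}
c+c'=2c_0\cosh\chi+\bm K^2,\qquad c'-c=\bm K\cdot\bm\delta .
\end{equation}
Let $c_0\to\infty$ at fixed $\bm K$ and $\hat\chi=\sqrt{c_0}\,\chi$. In this limit $\delta=O(\sqrt{c_0})$, $c/c_0\to1$, $c'/c_0\to1$ and $x\to1$. Also $\omega\sim(m_j/m_ic_0)^{1+\nu}$, and the additional integration in $G_1$ supplies a factor $1/(2\kappa)$.

The limit may be taken under the integral. We have $c,c'\ge c_0e^\chi/2$ and $\omega\le(m_je^{-y}/m_i)^{1+\nu}$. The rescaled integrand is therefore bounded by a constant times $\exp[O(|\hat\chi|)-\kappa\hat\chi^2-\kappa\bm K^2]$. The Gaussian integrals give
\begin{equation}
A_n^{(i)}(Q^2)=N^2\Big(\frac\pi\kappa\Big)^{3/2}\Big(\frac{m_j}{m_i}\Big)^{1+\nu}
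c_0^{-3/2-\nu-2p}\,e^{-2\kappa c_0}\Big[1-\frac{\nu}{2\kappa}+o(1)\Big].
\label{asym}
\end{equation}
For the Gaussians, $2\kappa c_0=m_jQ/4\beta^2+O(1/Q)$, so the spectator mass sets the rate of decay.

If $\kappa<\nu/2$, every moment is negative at large $Q^2$. The example $u=e^{-\kappa c}$ shows that the exponent $\nu/2$ in Eq.~(\ref{steep}) cannot be lowered. It also shows that $\nu=0$ is the only value $\nu\ge0$ for which monotonicity of $u$ alone is enough.

For the BHL wave function the moments are negative at large $Q^2$ if
\begin{equation}
m_1m_2<2\beta^2,
\label{thr}
\end{equation}
and positive there if $m_1m_2>2\beta^2$. For equal masses $m$, Sec.~\ref{tmd} completes the picture: the form factor is positive at all $Q^2$ if and only if $m^2\ge2\beta^2$.

The $\pi$, $K$ and $D$ parameters of Table \ref{input} satisfy Eq.~(\ref{thr}). In the model of Ref.~\cite{PKD}, the EMFFs and GFFs of $\pi^+$, $K^+$ and $D^+$ therefore change sign. For $K$ and $D$ the heavy-quark term is negative and decays more slowly, so eventually $F_2<F_1<0$ and the flavor ordering is reversed. The parameters of Ref.~\cite{HWW} also satisfy Eq.~(\ref{thr}), so the soft pion form factor found there must cross zero. We have not located these zeros. They disappear when the Jacobian is included.

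For $B$ and $B_s$ with the BHL wave function, Eq.~(\ref{radii}) holds, and Eq.~(\ref{asym}) gives Eq.~(\ref{main}) with $n$ fixed at sufficiently large $Q^2$. The one exception is the lower bound on $A_n^{(1)}$, where the exponentials coincide. There Eq.~(\ref{asym}) gives the ratio $\rho^{\,n+2+2\nu}>1$, so that bound holds asymptotically as well. We have not proved Eq.~(\ref{main}) at intermediate $Q^2$ for these two BHL wave functions.

\section{Summary}\label{sum}

We have derived bounds that connect the light and heavy quarks of a pseudoscalar meson in the LCQM at all spacelike momentum transfers. For a Jacobian-normalized nodeless wave function, a TMD that falls with transverse momentum is enough. Every Mellin moment of the GPD is then nonnegative and nonincreasing in $Q^2$. The light-quark moment lies between the heavy-quark moment at the same momentum transfer and the suitably rescaled heavy-quark moment at the same $Q/m_i$. Both bounds are attained in limits of the model. For strictly admissible wave functions they exclude spacelike zeros of the charged and the flavored neutral meson form factors. They are accompanied by the bound (\ref{AF}) on the GFF and by the bound (\ref{radii}) on the radii, which needs no assumption on the shape of the wave function.

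With the Jacobian, the bounds hold for the Gaussians of all nine mesons considered in Ref.~\cite{PKD}. Without it, they hold for $D_s$, $B_c$, $\eta_c$ and $\eta_b$. They fail for $\pi$, $K$ and $D$, whose form factors change sign, and they remain open at intermediate $Q^2$ for $B$ and $B_s$. All these statements concern the valence model with pointlike constituents. Higher Fock states and hard gluon exchange are not included. A violation of Eq.~(\ref{main}) by flavor-separated data would thus exclude every admissible wave function with the given mass ratio at once.

\end{document}
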